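\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Marugame's global CR invariants]
{A short proof of Marugame's theorem on renormalized characteristic forms and global CR invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\C{\mathbb{C}}
\newcommand\Ric{{\rm Ric}}
\newcommand\Ein{{\rm Ein}}
\newcommand\fp{{\rm fp}}
\DeclareMathOperator*{\Res}{Res}
\renewcommand\a{\alpha}
\renewcommand\b{\beta}
\newcommand\g{\gamma}
\renewcommand\d{\delta}
\newcommand\e{\epsilon}
\newcommand\U{\Upsilon}
\newcommand\pa{\partial}
\newcommand\ol{\overline}
\newcommand\wh{\widehat}
\newcommand\calJ{\mathcal{J}}
\newcommand\calL{\mathcal{L}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Marugame proved that each renormalized characteristic form of the Cheng--Yau metric yields a global CR invariant, which is the integral of a polynomial in Tanaka--Webster curvature quantities. We give a short proof of this theorem in all dimensions and degrees. The integrand is a residue in the collar swept out by the Reeb flow in imaginary time, and the invariance comes from a first variation formula. The proof does not use the Graham--Lee connection, logarithmic expansions, or the vanishing theorem for Chern classes of CR manifolds.
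\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega$ be a relatively compact strictly pseudoconvex domain with smooth boundary $M$ in a complex manifold $X$ of dimension $n+1\ge2$. A pseudo-Einstein contact form $\theta$ on $M$ singles out a defining function $\rho$ which approximately solves the complex Monge--Amp\`ere equation; see \S\ref{MA}. Near $M$, the form $\omega:=-i\pa\ol\pa\log\rho$ is the K\"ahler form of the approximate Cheng--Yau metric $g$ \cite{F, ChY}. Extend $g$ to a hermitian metric on $\Omega$. Its Chern connection forms $\psi_i{}^j$ blow up at $M$, but Burns--Epstein \cite{BE} found that the connection given in holomorphic coordinates by
\begin{equation}\label{ren}
\theta_i{}^j:=\psi_i{}^j+\frac1\rho(\rho_k\d_i{}^j+\rho_i\d_k{}^j)dz^k
\end{equation}
is smooth on $\ol\Omega$. Let $\Theta$ be its curvature. Our aim is a simple proof of the following result of Marugame.

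\begin{thm}[{\cite[Theorem 1.1]{M2}}]\label{main}
Let $\Phi$ be an Ad-invariant polynomial on $\mathfrak{gl}(n+1,\C)$, homogeneous of degree $m$ with $0\le m\le n$. There is a linear combination $\mathcal F_\Phi$ of complete contractions of products of the Tanaka--Webster curvature, torsion and their covariant derivatives, depending only on $n$ and $\Phi$, such that
\begin{equation}\label{main-eq}
\fp\int_{\rho>\e}\omega^{n+1-m}\wedge\Phi(\Theta)=\int_M\mathcal F_\Phi\,\theta\wedge(d\theta)^n
\end{equation}
whenever $\rho$ is a Fefferman defining function associated with a pseudo-Einstein contact form $\theta$. This number does not depend on $\theta$, and so is a CR invariant of $M$.
\end{thm}

Up to constant factors, the invariant is the total $Q'$-curvature when $m=0$ \cite{CY, H, HMM, M1} and the total $\mathcal I'_\Phi$-curvature when $m=n$ \cite{CG, M2, CT}.

In \cite{M2}, the integrand is obtained by expressing \eqref{ren} through the Graham--Lee connection and iterating three coupled differential equations for its curvature, torsion and transverse curvature. For the invariance, the finite part is converted into the logarithmic coefficient of a second integral, as in \cite{H, HMM, M1} for $m=0$. The case $m=n$ requires in addition Takeuchi's vanishing theorem for Chern classes \cite{T1}, or else Lempert's K\"ahler filling \cite{Lem} together with Hirachi's extension theorem \cite[Theorem 7.1]{H}. Takeuchi \cite{T2} gave a second proof of the invariance. He solves asymptotic Dirichlet problems to construct a $Q'$-type curvature and the operators in its transformation law, again starting from the Graham--Lee expansions of \cite{M2}.

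The present proof rests on two formulas. Put $k:=n+1-m$ and $d^c:=\frac i2(\pa-\ol\pa)$. First, if $\wh\rho=e^\U\rho$ with $\U$ pluriharmonic near $M$, then Cartan's formula for moving hypersurfaces shows that the left-hand side of \eqref{main-eq} changes by
\begin{equation}\label{intro-change}
2\int_{\rho=\e}d^c\U\wedge\omega^{k-1}\wedge\Phi(\Theta).
\end{equation}
For $m<n$ the integrand is exact. For $m=n$, where \eqref{intro-change} is implicit in the transformation law of $\mathcal I'_\Phi$, we follow the idea of \cite[Remark 4.12]{M2} and extend $\U$ pluriharmonically. We prove the extension directly on the given domain, which need not be K\"ahler.

Second, in any collar $M\times[0,\d)_s$, Stokes' theorem gives \eqref{main-eq} with
\begin{equation}\label{residue}
\mathcal F_\Phi=\frac1k\Res_{s=0}\frac{f\,ds}{\rho^k},\qquad\text{where}\quad
(dd^c\rho)^k\wedge\Phi(\Theta)=f\,ds\wedge\theta\wedge(d\theta)^n.
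\end{equation}
We take the collar given by the Reeb flow in imaginary time. There the complex structure obeys the single equation $2\pa_sJ=J\calL_TJ$, so its Taylor coefficients are Tanaka--Webster quantities. The residue inherits this property, and no curvature has to be computed in a boundary frame. In the real analytic setting, the complexified Reeb flow is familiar from the theory of Monge--Amp\`ere foliations \cite{DK, TV}.

Besides textbook material, we quote only the existence of $\rho$, which is needed to state the theorem, Webster's structure equations, and, for $m=n$, Grauert's solution of the Levi problem. Lemmas \ref{linearization} and \ref{BE-lemma} are essentially due to Fefferman and to Burns--Epstein; we include their proofs.
\bigskip

In \S\ref{CR} we introduce a class of tensors whose expansions consist of Tanaka--Webster quantities. In \S\ref{spc} we show that $J$, and $\rho$ to the relevant order, belong to this class, and we prove the extension result. Theorem \ref{main} is proved in \S\ref{final}.
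\bigskip

{\it Notations}: Repeated indices are summed. With our convention, $d^cu=\frac12du\circ J$ and $dd^c=-i\pa\ol\pa$. Defining functions are smooth up to $M$ and positive inside. For a defining function $r$, the symbol $O(r^j)$ means $r^j$ times a tensor which is smooth up to $M$. For an asymptotic Laurent series in one variable, $\fp$ is the constant term and $\Res$ is the coefficient of the power $-1$.

\section{CR geometry}\label{CR}
\subsection{The Tanaka--Webster connection}
Let $\theta$ be a contact form on $M$ and $T$ its Reeb field, so that $\theta(T)=1$ and $\calL_T\theta=0$. For a local frame $\{Z_\a\}$ of $T^{1,0}M$, the Levi form is given by $d\theta(Z_\a,Z_{\ol\b})=ih_{\a\ol\b}$ and is positive definite. The form $\theta\wedge(d\theta)^n$ defines the boundary orientation of $M$.

The Tanaka--Webster connection $\nabla$ preserves $T^{1,0}M$, $T$ and $h$. By its structure equations \cite{We, Lee}, the components of its full torsion and curvature tensors in the frame $\{T,Z_\a,Z_{\ol\a}\}$ are universal expressions in the Levi form, the curvature $R_{\a\ol\b\g\ol\mu}$, the torsion $A_{\a\b}$, $A_{\ol\a\ol\b}$, and the first covariant derivatives of the torsion. We allow covariant derivatives along $T$ below. They can be eliminated by tracing the Ricci identity for $[\nabla_\a,\nabla_{\ol\b}]$.

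\subsection{Natural tensors}\label{natural}
Extend $\theta$, $T$, $Z_\a$ to $M\times[0,\d)_s$ independently of $s$. Consider a tensor field on $M\times(0,\d)$, constructed for each pair $(\Omega,\theta)$, which is $O(s^{-l})$ for some $l$. Expand its components in the frame $\{\pa_s,T,Z_\a,Z_{\ol\a}\}$ into formal Laurent series in $s$. We call the tensor {\it natural} if each coefficient is a linear combination of contractions of tensor products of
\[
h_{\a\ol\b},\quad h^{\a\ol\b},\quad R_{\a\ol\b\g\ol\mu},\quad A_{\a\b},\quad A_{\ol\a\ol\b}
\]
and their covariant derivatives, by a formula independent of $(\Omega,\theta)$. In particular, the coefficients of a natural function are linear combinations of complete contractions.

Sums, tensor products and contractions of natural tensors are natural. So is a convergent power series in a natural function or endomorphism which is $O(s)$. Let $D$ be the product of $\nabla$ with the trivial connection on $[0,\d)$. It maps natural tensors to natural tensors, and its torsion and curvature are natural. This has two consequences:
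\begin{itemize}
\item[(N1)] The operators $d$ and $\calL_T$ preserve naturality, because they are expressed by $D$ and its torsion.
\item[(N2)] If a metric and its inverse are natural, then so is its curvature. Indeed, by Koszul's formula its Levi-Civita connection differs from $D$ by a natural tensor.
\end{itemize}

\section{Strictly pseudoconvex domains}\label{spc}
\subsection{The Monge--Amp\`ere equation}\label{MA}
For any defining function $r$, the form $\omega_r:=dd^c\log r$ is the K\"ahler form of a metric $g_r$ near $M$. In holomorphic coordinates, put
\[
\calJ[r]:=(-1)^{n+1}\det\begin{pmatrix}r&r_j\\ r_{\ol l}&r_{j\ol l}\end{pmatrix}
=r^{n+2}\det\bigl((g_r)_{j\ol l}\bigr).
\]
By strict pseudoconvexity, $\calJ[r]$ is positive up to $M$. The Ricci form of $g_r$ satisfies
\[
\Ein[r]:=\Ric(\omega_r)+(n+2)\omega_r=dd^c\log\calJ[r].
\]

Fefferman \cite{F} constructed a section $\boldsymbol\rho$ of $(K_X\otimes\ol{K_X})^{-1/(n+2)}$ whose coordinate expressions are defining functions $r$ with $\calJ[r]=1+O(r^{n+2})$. We fix one. A {\it Fefferman defining function} is a quotient $\rho=\boldsymbol\rho/\tau$, where $\tau$ is a positive smooth section of the same bundle over $\ol\Omega$ with $dd^c\log\tau=0$ near $M$. It is {\it associated with} the contact form $\theta=d^c\rho|_{TM}$. The contact forms arising in this way are exactly the pseudo-Einstein ones \cite[Proposition 2.6]{HMM}. We use only two immediate consequences of the definition:
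\begin{itemize}
\item[(F1)] $\Ein[\rho]=dd^c\,O(\rho^{n+2})$.
\item[(F2)] Any two Fefferman defining functions are related by $\wh\rho=e^\U\rho$, where $\U\in C^\infty(\ol\Omega)$ is pluriharmonic near $M$.
\end{itemize}

\begin{lem}[\cite{F}]\label{linearization}
For a defining function $r$, a smooth function $a$ and $j\ge1$,
\[
\log\calJ[r+ar^{j+1}]-\log\calJ[r]=(j+1)(n+2-j)ar^j+O(r^{j+1}).
\]
\end{lem}
\begin{proof}
Up to a constant, $\calJ[r]$ is the coefficient of $r^{n+2}\omega_r^{n+1}=\mu_1+\mu_2$, where
\[
\mu_1=r(dd^cr)^{n+1},\qquad \mu_2=-(n+1)\,dr\wedge d^cr\wedge(dd^cr)^n.
\]
Replace $r$ by $r+ar^{j+1}$ and compute modulo $O(r^{j+1})$. The forms $dr$ and $d^cr$ are multiplied by $1+(j+1)ar^j$, and so is $dd^cr$ modulo $dr$ and $d^cr$. Hence $\mu_2$ increases by $(n+2)(j+1)ar^j\mu_2$. The full change of $dd^cr$ is $j(j+1)ar^{j-1}dr\wedge d^cr+O(r^j)$, so $\mu_1$ increases by $-j(j+1)ar^j\mu_2$. Since $\mu_1=O(r)$, the lemma follows.
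\end{proof}

\subsection{The Reeb collar}\label{collar}
Let $\rho$ be a Fefferman defining function associated with $\theta$. Choose a smooth map $\iota\colon M\times[0,\d)\to X$ with
\[
\iota(x,0)=x,\qquad 2\,\iota_*\pa_s=J\iota_*T+O(s^\infty).
\]
In holomorphic coordinates this equation reads $2\pa_sz=iTz$. Its unique formal solution is $\sum_j(is/2)^jT^j(z|_M)/j!$. By uniqueness the formal solutions in different charts agree, so $\iota$ exists by Borel's lemma. On $M$ we have $d\rho(\iota_*\pa_s)=d^c\rho(T)=1$. Thus, for small $\d$, the map $\iota$ identifies $M\times[0,\d)$ with a neighborhood of $M$ in $\ol\Omega$, in which
\[
JT=2\pa_s+O(s^\infty),\qquad \rho=s+O(s^2).
\]

\begin{lem}\label{J-natural}
The complex structure $J$ is natural, and $d^cs=\theta+O(s^\infty)$. If $r=s+O(s^2)$ is a natural defining function, then $g_r$, its inverse and its curvature are natural.
\end{lem}
\begin{proof}
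We compute modulo $O(s^\infty)$. The vanishing of the Nijenhuis tensor says that $\calL_{JY}J=J\calL_YJ$ for every vector field $Y$. For $Y=T$ this is
\begin{equation}\label{evolution}
2\pa_sJ=J\calL_TJ.
\end{equation}
At $s=0$ we have $JZ_\a=iZ_\a$ and $JT=2\pa_s$. Equation \eqref{evolution} gives each further Taylor coefficient of $J$ in terms of the preceding ones, so $J$ is natural by (N1) and induction.

Put $\g:=d^cs=\frac12ds\circ J$. The form $\g\circ J=-\frac12ds$ is annihilated by $\calL_T$, so \eqref{evolution} gives
\[
2\pa_s\g=\g\circ\calL_TJ=-(\calL_T\g)\circ J.
\]
The equation $2\pa_s\g=-(\calL_T\g)\circ J$ determines the Taylor series of $\g$ from $\g|_{s=0}=\theta$. It is also satisfied by $\theta$. Hence $\g=\theta$.

It follows that
\[
\omega_r=\bigl(s^{-1}d\theta-s^{-2}ds\wedge\theta\bigr)+dd^c\log(r/s).
\]
The first term is block diagonal, and its inverse is natural and $O(s)$. The second term is natural and smooth up to $M$. So $\omega_r$ is natural, and so is its inverse by the Neumann series. The same then holds for $g_r$, and (N2) applies.
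\end{proof}

\begin{prop}\label{rho-natural}
There is a natural defining function $r$ with $\rho=r+O(s^{n+3})$.
\end{prop}
\begin{proof}
Suppose that $\rho=r+ar^{j+1}$ with $r$ natural, $a$ smooth and $1\le j\le n+1$. For $j=1$ this holds with $r=s$. Since $d^cs=\theta+O(s^\infty)$, every smooth function $b$ satisfies
\[
dd^c(bs^l)(Z_\a,Z_{\ol\b})=il\,b\,s^{l-1}h_{\a\ol\b}+O(s^l)\qquad(l\ge1).
\]
By (F1), $\Ein[\rho](Z_\a,Z_{\ol\b})$ is therefore $O(s^{n+1})$. Lemma \ref{linearization} now gives
\[
\Ein[r](Z_\a,Z_{\ol\b})=-i\,j(j+1)(n+2-j)\,a\,s^{j-1}h_{\a\ol\b}+O(s^j).
\]
The form $\Ein[r]$ is natural by Lemma \ref{J-natural}, and the numerical factor is not zero. Taking the trace, we see that $a_0:=a|_{s=0}$ is natural. Thus $r+a_0s^{j+1}$ is natural and equals $\rho$ modulo $O(s^{j+2})$. Induction on $j$ finishes the proof.
\end{proof}

\subsection{Pluriharmonic extension}
This subsection is needed only for $m=n$. By Grauert's theorem \cite{G2, G3}, a strictly pseudoconvex domain has a proper holomorphic map onto a Stein space which is biholomorphic over the complement of a finite set. Apply this to a slightly larger domain than $\Omega$; the fibers of positive dimension lie in $\Omega$ by the maximum principle. Then embed a neighborhood of the image of $\ol\Omega$ in some $\C^N$. We obtain a holomorphic map $F$ from a neighborhood of $\ol\Omega$ to $\C^N$, and a finite set $S\subset\C^N\setminus F(M)$, such that $F$ is an immersion on $\ol\Omega\setminus E$, where $E:=\ol\Omega\cap F^{-1}(S)$.

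For the next result in the K\"ahler case see \cite[Theorem 7.1]{H}, and for a related one see \cite{Wa}. Our proof combines a complete metric in the manner of \cite{G1} with the classical argument that harmonic functions of finite energy are pluriharmonic; cf.\ \cite{GR, NR}.

\begin{prop}\label{extension}
Let $\U\in C^\infty(\ol\Omega)$ be real and pluriharmonic near $M$. Then there is a pluriharmonic function $u\in C^\infty(\ol\Omega)$ with $u=\U$ and $du=d\U$ at every point of $M$.
\end{prop}
\begin{proof}
After multiplying by a cutoff function, we may assume that $\U=0$ near $E$. Choose $C_0$ so that the plurisubharmonic function $v:=\sum_{p\in S}\log|F-p|^2-C_0$ is at most $-1$ on $\ol\Omega$. Then $\lambda:=\log(-v)\ge0$ is smooth and proper on $\ol\Omega\setminus E$, and
\[
\kappa:=i\pa\ol\pa(|F|^2-\lambda)\ \ge\ i\pa\ol\pa|F|^2+i\pa\lambda\wedge\ol\pa\lambda.
\]
So $\kappa$ is a K\"ahler form on $\ol\Omega\setminus E$ for which $|d\lambda|$ is bounded. Norms and volumes below refer to $\kappa$.

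For large regular values $c$ of $\lambda$, solve the Dirichlet problem for the Laplacian on $\{\lambda\le c\}$ with boundary values $\U$. The solutions are bounded by $\max|\U|$, and their energies by $\int|d\U|^2$. By elliptic estimates, they converge along a sequence $c\to\infty$, smoothly on compact subsets of $\ol\Omega\setminus E$. The limit $u$ is bounded and harmonic, $\int|du|^2<\infty$, and $u=\U$ on $M$.

The real $(1,1)$-form $\eta:=dd^cu$ is trace-free. Hence $\eta^2\wedge\kappa^{n-1}=-|\eta|^2\,{\rm vol}$, with a suitable normalization of the norm. At points of $M$ we can write $du=d\U+a\,d\rho$. The pullback of $d^cu$ to $M$ is then $a\theta$ plus a closed form, so
\[
\int_Md^cu\wedge\eta\wedge\kappa^{n-1}=\int_Ma^2\,\theta\wedge d\theta\wedge\kappa^{n-1}.
\]
Here $\theta\wedge d\theta\wedge\kappa^{n-1}$ is a positive volume form by strict pseudoconvexity. Fix $\chi_0\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put $\chi:=\chi_0(\lambda/j)$ for large $j$. Stokes' theorem for $\chi^2d^cu\wedge\eta\wedge\kappa^{n-1}$ gives
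\begin{align*}
\int_Ma^2\,\theta\wedge d\theta\wedge\kappa^{n-1}+\int\chi^2|\eta|^2
&=2\int\chi\,d\chi\wedge d^cu\wedge\eta\wedge\kappa^{n-1}\\
&\le\frac12\int\chi^2|\eta|^2+\frac C{j^2}\int|du|^2,
\end{align*}
with $C$ independent of $j$. Letting $j\to\infty$, we get $a=0$ and $\eta=0$. Finally, the bounded plurisubharmonic functions $\pm u$ extend across the proper analytic subset $E$. Thus $dd^cu=0$ as a current on $\Omega$, and $u$ extends smoothly.
\end{proof}

\section{Renormalized characteristic forms and CR invariants}\label{final}
\subsection{The renormalized connection}
For any defining function $r$, formula \eqref{ren} with $(r,g_r)$ in place of $(\rho,g)$ defines a connection near $M$. Let $\Theta_r$ be its curvature. With $\Psi$ the curvature of $g_r$, put
\[
(W_r)_i{}^j:=\Psi_i{}^j+\bigl((g_r)_{k\ol l}\,\d_i{}^j+(g_r)_{i\ol l}\,\d_k{}^j\bigr)dz^k\wedge dz^{\ol l}.
\]
This is an endomorphism-valued $(1,1)$-form determined by $g_r$ and $J$. The trace argument for (ii) below is the one in \cite[Proposition 4.5]{M2}.

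\begin{lem}[cf.\ \cite{BE}]\label{BE-lemma}
{\rm (i)} The form $\Theta_r$ is smooth up to $M$. If $r'=r+O(r^{n+3})$, then $\Theta_{r'}=\Theta_r+O(r^n)$.

{\rm (ii)} We have $\Phi(\Theta_r)=\Phi(W_r)$ near $M$.
\end{lem}
\begin{proof}
(i) Put $\ell:=\log r$ and write $\theta_i{}^j=\Gamma_{ik}^jdz^k$. Subscripts on $r$ and $\ell$ denote coordinate derivatives. Since $(g_r)_{j\ol l}=-\ell_{j\ol l}$, the definition \eqref{ren} reads
\[
\Gamma_{ik}^j\ell_{j\ol l}=\ell_{ik\ol l}+\ell_k\ell_{i\ol l}+\ell_i\ell_{k\ol l}=\pa_{\ol l}(r_{ik}/r).
\]
With $b_{ik}:=(r_{ik}-\Gamma_{ik}^jr_j)/r$, this becomes the linear system
\begin{equation}\label{system}
b_{ik}\,r+\Gamma_{ik}^jr_j=r_{ik},\qquad b_{ik}\,r_{\ol l}+\Gamma_{ik}^jr_{j\ol l}=r_{ik\ol l}.
\end{equation}
Its determinant is $\pm\calJ[r]\ne0$. Hence $b_{ik}$ and $\Gamma_{ik}^j$ are smooth up to $M$ and symmetric in $i,k$.

On passing to $r'$, derivatives of order at most two change by $O(r^{n+1})$, while $r_{ik\ol l}$ changes by $ar^nr_ir_kr_{\ol l}+O(r^{n+1})$ for some smooth $a$. So $(b_{ik}+ar^nr_ir_k,\ \Gamma_{ik}^j)$ solves the system \eqref{system} for $r'$ up to $O(r^{n+1})$. Therefore $\Gamma_{ik}^j$ changes by $O(r^{n+1})$, and the curvature by $O(r^n)$.

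(ii) Insert $\theta_i{}^j=\psi_i{}^j+\d_i{}^j\pa\ell+\ell_idz^j$ into $d\theta_i{}^j-\theta_i{}^k\wedge\theta_k{}^j$ and use $dz^k\wedge\psi_k{}^j=0$. This gives $\Theta_r=W_r+U$, where
\[
(W_r)_i{}^j=\ol\pa\Gamma_{ik}^j\wedge dz^k,\qquad
U_i{}^j=(\pa\ell_i-\ell_k\psi_i{}^k-\ell_i\pa\ell)\wedge dz^j=b_{ik}\,dz^k\wedge dz^j.
\]
By the symmetry in $i,k$, we have ${\rm tr}\,U=0$ and $dz^i\wedge(W_r)_i{}^j=dz^i\wedge U_i{}^j=0$. So the matrix products $U\wedge W_r$ and $U\wedge U$ vanish. By cyclicity of the trace, ${\rm tr}\,\Theta_r^p={\rm tr}\,W_r^p$ for all $p\ge1$, and $\Phi$ is a polynomial in these traces.
\end{proof}

For the rest of the paper, $k=n+1-m\ge1$. By (i) and Chern--Weil theory, $\Phi(\Theta)$ is a smooth closed form on $\ol\Omega$. Put
\[
\Xi:=\omega^{k-1}\wedge\Phi(\Theta).
\]
The pullbacks of $\omega$ and $\e^{-1}dd^c\rho$ to $\{\rho=\e\}$ agree. Applying Stokes' theorem twice, we get
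\begin{equation}\label{stokes}
\int_{\rho>\e}\omega^k\wedge\Phi(\Theta)=\int_{\rho=\e}d^c\log\rho\wedge\Xi
=\e^{-k}\int_{\rho>\e}(dd^c\rho)^k\wedge\Phi(\Theta).
\end{equation}
The last integral is smooth in $\e$ up to $\e=0$, so \eqref{stokes} has a Laurent expansion. Denote its finite part by $I(\rho)$.

\subsection{Independence of the contact form}\label{invariance}
Let $\wh\rho=e^\U\rho$ be as in (F2), and put $\rho_t:=e^{t\U}\rho$ for $0\le t\le1$. Near $M$ we have $dd^c\log\rho_t=\omega$ for all $t$. By Lemma \ref{BE-lemma} (ii), the closed form $\Xi$ has type $(n,n)$ near $M$, and there it is the same for $\rho$ and $\wh\rho$. For small $\e$, consider
\[
V:=\int_{\rho_t=\e}d^c\log\rho_t\wedge\Xi,\qquad
V_\U:=\int_{\rho_t=\e}\U\,d^c\log\rho_t\wedge\Xi,\qquad
c:=\int_{\rho_t=\e}d^c\U\wedge\Xi.
\]
The last integrand is closed, so $c$ is independent of $(t,\e)$.

\begin{prop}\label{variation}
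We have $I(\wh\rho)-I(\rho)=2c$.
\end{prop}
\begin{proof}
Let $Y$ be a vector field with $Y\log\rho_t=1$. The hypersurface $\{\rho_t=\e\}$ moves with velocity $Y$ as $\log\e$ increases, and with velocity $-\U Y$ as $t$ increases. By Cartan's formula,
\begin{align*}
\pa_tV&=c-\int_{\rho_t=\e}\U\,Y\lrcorner\,(\omega\wedge\Xi),\\
\e\pa_\e V_\U&=\int_{\rho_t=\e}Y\lrcorner\,(d\U\wedge d^c\log\rho_t\wedge\Xi)
+\int_{\rho_t=\e}\U\,Y\lrcorner\,(\omega\wedge\Xi).
\end{align*}
Since $\Xi$ has type $(n,n)$, we have $d\U\wedge d^c\log\rho_t\wedge\Xi=d\log\rho_t\wedge d^c\U\wedge\Xi$. So the first integral in the second line is $c$, and
\begin{equation}\label{conservation}
\pa_tV+\e\pa_\e V_\U=2c.
\end{equation}
On $\{\rho_t=\e\}$ we have $d^c\log\rho_t\wedge\Xi=\e^{-k}d^c\rho_t\wedge(dd^c\rho_t)^{k-1}\wedge\Phi(\Theta)$. Thus $\e^kV$ and $\e^kV_\U$ are smooth in $(t,\e)$ up to $\e=0$, and the Laurent expansions of $V$ and $V_\U$ may be differentiated term by term. The series $\e\pa_\e V_\U$ has no constant term, so \eqref{conservation} gives $\pa_t\,\fp\,V=2c$. Integrate over $t\in[0,1]$ and use \eqref{stokes}.
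\end{proof}

If $m<n$, then $c=0$, because near $M$
\[
d^c\U\wedge\Xi=-d\bigl(d^c\U\wedge d^c\log\rho\wedge\omega^{k-2}\wedge\Phi(\Theta)\bigr).
\]
If $m=n$, then $\Xi=\Phi(\Theta)$ is smooth and closed on $\ol\Omega$. With $u$ from Proposition \ref{extension},
\[
c=\int_Md^c\U\wedge\Phi(\Theta)=\int_Md^cu\wedge\Phi(\Theta)=\int_\Omega dd^cu\wedge\Phi(\Theta)=0.
\]
Hence $I(\wh\rho)=I(\rho)$ in all cases.

\subsection{The local formula}
We work in the collar of \S\ref{collar}, define $f$ as in \eqref{residue}, and write $\{\rho=\e\}$ as a graph $s=\sigma(x,\e)$. Let $G(\e)$ be the last integral in \eqref{stokes}, so that $I(\rho)$ is the coefficient of $\e^k$ in $G$. Since $ds\wedge\theta\wedge(d\theta)^n$ is negatively oriented,
\[
G'(\e)=\int_Mf(x,\sigma)\,\pa_\e\sigma\ \theta\wedge(d\theta)^n.
\]
The residue of a formal Laurent differential is unchanged by the substitution $\e=\rho(x,s)$. Therefore
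\[
I(\rho)=\frac1k\Res_{\e=0}\frac{G'(\e)\,d\e}{\e^k}
=\int_M\Bigl(\frac1k\Res_{s=0}\frac{f\,ds}{\rho^k}\Bigr)\theta\wedge(d\theta)^n,
\]
which is \eqref{main-eq} with $\mathcal F_\Phi$ given by \eqref{residue}.

This residue depends only on $f$ modulo $O(s^k)$ and on $\rho$ modulo $O(s^{k+1})$. Let $r=\rho+O(s^{n+3})$ be the natural function of Proposition \ref{rho-natural}. Then $dd^c\rho=dd^cr+O(s^{n+1})$, and $k\le n+1$. If $m=0$, then $\Phi$ is constant. If $m\ge1$, then $k\le n$, and $\Phi(\Theta)=\Phi(W_r)+O(s^n)$ by Lemma \ref{BE-lemma}. In both cases
\[
(dd^c\rho)^k\wedge\Phi(\Theta)=(dd^cr)^k\wedge\Phi(W_r)+O(s^k).
\]
So $\mathcal F_\Phi$ may be computed from $r^{-k}$ and $(dd^cr)^k\wedge\Phi(W_r)$. Both are natural by Lemma \ref{J-natural}. Hence $\mathcal F_\Phi$ is a Laurent coefficient of a natural function, that is, a universal linear combination of complete contractions of the required kind.

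In particular, the right-hand side of \eqref{main-eq} depends only on the CR manifold $M$ and on $\theta$. By \S\ref{invariance}, it does not depend on $\theta$. This proves Theorem \ref{main}.\qed

\end{document}
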